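\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\K}{\mathbf K}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cI}{\mathscr I}
\newcommand{\cP}{\mathscr P}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\id}{{\rm id}}
\newcommand{\rest}{{\restriction}}
\newenvironment{PROOF}[2][\proofname]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\text{#2}}$}}
 {\end{proof}}

\begin{document}

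\title{lf groups, wreath products, canonical universal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a singular strong limit cardinal of cofinality $\aleph_0$.
Shelah characterized when there is a universal locally finite group of
cardinality $\mu$, and showed that in this case there is a canonical one.
We give a short elementary proof. In \S1 we embed any locally finite group
into one generated by a power of $\Alt(5)$ and one more element. This
replaces the colouring theorems and definable types of the earlier proofs.
In \S2 we deduce the theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction, pg.\pageref{s0}
\medskip

\noindent \S1 \quad Indecomposability, pg.\pageref{s1}
\begin{enumerate}
\item[{}] [One wreath product enlarges a given subgroup to a group which
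is not the union of an $\omega$-chain of proper subgroups.]
\end{enumerate}
\medskip

\noindent \S2 \quad Universality, pg.\pageref{s2}
\begin{enumerate}
\item[{}] [A small indecomposable group can be placed in a universal group
so that the latter absorbs its own extensions over it. The characterization
follows. Repeating this $\omega$ times gives the canonical group.]
\end{enumerate}

\section{Introduction}\label{s0}

\subsection{Review}\

A group is locally finite (lf) if its finitely generated subgroups are
finite. An lf group is \emph{universal} if every lf group of the same
cardinality embeds into it. The background to this note is:

\begin{question}
Let $\mu>\aleph_0$ be strong limit of cofinality $\aleph_0$, e.g.\
$\mu=\beth_\omega$. When is there a universal lf group of cardinality
$\mu$? Can one be singled out up to isomorphism?
\end{question}

By Grossberg--Shelah \cite{GrSh}, a universal group exists if $\mu$ is
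above a strongly compact cardinal. For arbitrary $\mu$, Shelah
\cite[3.13]{Sh1098} showed that existence is equivalent to a bound on the
number of extensions of small indecomposable groups. He also showed that it
yields a canonical universal group, analogous to the special models of
first order logic. This result was later published separately as
\cite[2.1]{Sh1175}. We reprove it as Theorem \ref{main}. Its last clause
cannot be taken literally as printed in \cite{Sh1098}; Discussion
\ref{reading} says exactly which form is proved here and which is not.

The hard part of the known proof is the supply of indecomposable lf groups.
In \cite[\S(3A)]{Sh1098} they are built from colourings of pairs. This uses
negative partition relations, a division into cases according to the
cardinal, the definable types of \cite{Sh312}, and transfinite iteration.
The proof in \cite{Sh1175} quotes them from a separate paper \cite{Sh1181},
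again based on colourings. Those constructions preserve cardinality and
treat many cofinalities at once. Below a strong limit we can afford to pass
from $\lambda$ to $2^\lambda$, and we need only cofinality $\aleph_0$. For
this, one explicit construction is enough, see \ref{dense}.

That construction combines three classical ideas. Koppelberg--Tits
\cite{KT} proved that powers of a finite perfect group are indecomposable;
we include the short argument, compare Cornulier \cite[\S4]{Co}. The
permutation group in \ref{inv} goes back to Hall \cite{Ha}, see
\cite[Ch.~6]{KW}. Recovering elements as commutators of translates of one
sparsely supported function is the method of B.~H.~Neumann and H.~Neumann
\cite{NN}. Our point is that the sparseness also keeps the group locally
finite.

In \S2, the counting of embeddings of indecomposable groups and the plan of
a back-and-forth over them are Shelah's. Our simplification there is Claim
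\ref{key}, which gives the disjointed family in $(B)^+$, the existence of
the canonical group, and its uniqueness. It is akin to deriving weak
amalgamation from a universal countable model, see Krawczyk--Kubi\'s
\cite{KK}. None of the results of these papers is assumed below.

\subsection{Preliminaries}\

\begin{notation}
1) $\K$ is the class of lf groups. $\K_\mu$, $\K_{\le\mu}$, $\K_{<\mu}$
consist of its members of the indicated cardinalities.

\noindent
2) For groups, $H\subseteq G$ means that $H$ is a subgroup of $G$. An
embedding is \emph{over} $H$ if it fixes $H$ pointwise. We write
$[a,b]=a^{-1}b^{-1}ab$.
\end{notation}

\begin{definition}
A group is \emph{indecomposable} ($\aleph_0$-indecomposable in
\cite{Sh1098}) if it is not the union of an increasing $\omega$-sequence
of proper subgroups.
\end{definition}

\begin{fact}\label{lf}
1) A Cartesian power of a finite group is lf.

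\noindent
2) If $N$ is normal in $G$, and $N$ and $G/N$ are lf, then $G$ is lf.
\end{fact}

\begin{PROOF}{\ref{lf}}
1) Finitely many elements are all constant on the pieces of one finite
partition of the index set.

\noindent
2) If $F\subseteq G$ is finitely generated, then $F\cap N$ has finite index
in $F$. So it is finitely generated, hence finite.
\end{PROOF}

\section{Indecomposability}\label{s1}

For $s\in\Alt(5)$ and $X\subseteq I$, let $s_X\in\Alt(5)^I$ be equal to $s$
on $X$ and to $1$ elsewhere.

\begin{claim}[Koppelberg--Tits]\label{kt}
For every set $I$, the group $P=\Alt(5)^I$ is indecomposable.
\end{claim}

\begin{PROOF}{\ref{kt}}
Let $\langle P_n:n<\omega\rangle$ be an increasing sequence of proper
subgroups with union $P$, and let
\[
\cB_n=\{X\subseteq I: s_X\in P_n\text{ for every }s\in\Alt(5)\}.
\]
These families increase and have union $\cP(I)$, so we may assume
$I\in\cB_0$. Then $\cB_n$ is closed under complements. It is closed under
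intersections, since $[s_X,t_Y]=[s,t]_{X\cap Y}$ and $\Alt(5)$ is perfect.
As the $s_X$ generate $P$, each $\cB_n$ is a proper Boolean subalgebra of
$\cP(I)$.

Call $X$ \emph{large} if no $\cB_n$ includes $\cP(X)$; so $I$ is large.
Given a large $X$ and $n<\omega$, take $m\ge n$ with $X\in\cB_m$, and
$Y\subseteq X$ with $Y\notin\cB_m$. Neither $Y$ nor $X\setminus Y$ is in
$\cB_n$, and one of them is large. Setting the other aside and repeating,
we get pairwise disjoint sets $Y_n\notin\cB_n$ for $n<\omega$.

Partition $\omega$ into infinite sets $u_k$ $(k<\omega)$ and let
$Z_k=\bigcup_{n\in u_k}Y_n$. Choose $n(k)\in u_k$ with $n(k)\ge k$ and
$Z_k\in\cB_{n(k)}$. The set $W=\bigcup_jY_{n(j)}$ belongs to some $\cB_k$.
Then $Y_{n(k)}=W\cap Z_k\in\cB_{n(k)}$, a contradiction.
\end{PROOF}

\begin{claim}\label{inv}
Every $G\in\K$ has an extension $L\in\K$ in which each $g\in G$ can be
written as $[a_g,b_g]$ with $a_g^2=b_g^2=1$.
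\end{claim}

\begin{PROOF}{\ref{inv}}
For a finite subgroup $F\subseteq G$, let $L_F$ be the group of permutations
of $G\times\{0,1\}$ which preserve every block $Fx\times\{0,1\}$,
$x\in G$. It is lf by \ref{lf}(1), hence so is the directed union
$L=\bigcup_FL_F$. Embed $G$ into $L$ by left multiplication on the first
coordinate.

Let $g$ have order $n$ and let $F=\langle g\rangle$. On each block of $F$,
the permutation $g$ consists of two $n$-cycles, so it is the square of a
$2n$-cycle. Every cycle is a product of two permutations of order at most
$2$. Thus there are $a_g,b_g\in L_F$ with $a_g^2=b_g^2=1$ and
$g=(a_gb_g)^2=[a_g,b_g]$.
\end{PROOF}

\begin{claim}\label{dense}
If $H\subseteq G\in\K$, then there are $H^+\subseteq G^+\in\K$ such that:
\begin{enumerate}
\item[(a)] $H\subseteq H^+$ and $G\subseteq G^+$;
\item[(b)] $H^+$ is indecomposable;
\item[(c)] $|H^+|\le2^{|H|+\aleph_0}$, and $G\cup H^+$ generates $G^+$.
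\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{dense}}
Take $L\supseteq G$ from \ref{inv}. Let $I=H\times\{0,1\}$ and
$P=\Alt(5)^I$. Fix $s\in\Alt(5)$ of order $3$, and put $d_i=s_{\{i\}}$ and
$D=\{d_i:i\in I\}$. Then
\begin{enumerate}
\item[$(*)_1$] $|pD\cap qD|\le1$ for distinct $p,q\in P$.
\end{enumerate}
[Why? If $pd_i=qd_j$ then $i\ne j$, and $q^{-1}p=d_jd_i^{-1}$ has value $s$
at $j$, value $s^{-1}\ne s$ at $i$, and value $1$ elsewhere. So $p,q$
determine $i$.]

We work in the unrestricted wreath product $L^P\rtimes P$, where
$(p\psi p^{-1})(x)=\psi(p^{-1}x)$ for $\psi\in L^P$. Identify $L$ with the
group of functions supported in $\{1\}$. Let $N\supseteq L$ be the group of
finitely supported functions; it is normal and lf. Define $\varphi\in L^P$
by
\[
\varphi(d_{(h,0)})=a_h,\qquad \varphi(d_{(h,1)})=b_h,\qquad
\varphi(x)=1\ \text{ for }x\notin D.
\]
The conjugate $\varphi_p=p\varphi p^{-1}$ is supported in $pD$, and
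$\varphi_p^2=1$. Let
\[
H^+=\langle P,\varphi\rangle,\qquad G^+=\langle G,P,\varphi\rangle .
\]
Clause (c) is clear.
\begin{enumerate}
\item[$(*)_2$] $G^+$ is lf.
\end{enumerate}
[Why? Let $M$ be generated by $N$ and all the $\varphi_p$. The commutator
$[\varphi_p,\varphi_q]$ is supported in $pD\cap qD$, so by $(*)_1$ the
$\varphi_p$ commute modulo $N$. Hence $M/N$ is an elementary abelian
$2$-group. Also $P$ normalizes $M$. By \ref{lf}, $M\rtimes P$ is lf, and it
includes $G^+$.]
\begin{enumerate}
\item[$(*)_3$] $H\subseteq H^+$.
\end{enumerate}
[Why? Given $h\in H$, let $p=d_{(h,0)}^{-1}$ and $q=d_{(h,1)}^{-1}$. Then
$pD\cap qD=\{1\}$ by $(*)_1$, while $\varphi_p(1)=a_h$ and
$\varphi_q(1)=b_h$. So $[\varphi_p,\varphi_q]=h$.]

Finally, let $H^+$ be the union of an increasing $\omega$-sequence of
subgroups. By \ref{kt} some term includes $P$. A later term also contains
$\varphi$, and so equals $H^+$.
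\end{PROOF}

\section{Universality}\label{s2}

From now on $\mu>\aleph_0$ is strong limit of cofinality $\aleph_0$, and
\emph{small} means of cardinality $<\mu$. Since $\K$ is closed under finite
direct products, a universal member of $\K_\mu$ embeds every member of
$\K_{\le\mu}$.

\begin{theorem}[Shelah]\label{main}
With the terminology of \ref{defs}, the conditions $(A)$, $(B)$, $(B)^+$,
$(C)$ are equivalent.
\begin{enumerate}
\item[$(A)$] $\K_\mu$ has a universal member.
\item[$(B)$] For each small indecomposable $H\in\K$ there are
$\alpha_*\le\mu$ and groups $G_\alpha$ $(\alpha<\alpha_*)$ such that:
\begin{enumerate}
\item[(a)] $H\subseteq G_\alpha\in\K_\mu$;
\item[(b)] each extension of $H$ in $\K_\mu$ embeds over $H$ into some
$G_\alpha$.
\end{enumerate}
\item[$(B)^+$] The same, with the further requirements:
\begin{enumerate}
\item[(c)] for $\alpha\ne\beta$, the inclusions of $H$ into $G_\alpha$ and
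into $G_\beta$ are not compatible;
\item[(d)] $G_\alpha$ is maximal over $H$; in particular $(H,G_\alpha)$ is
an amalgamation pair, i.e.\ any two extensions of $G_\alpha$ in $\K_\mu$
can be amalgamated over $H$.
\end{enumerate}
\item[$(C)$] Some $G_*\in\K_\mu$ satisfies:
\begin{enumerate}
\item[(a)] $G_*$ is universal, so in particular it embeds every member of
$\K_{<\mu}$;
\item[(b)] $\cE_{G_*}$ is an equivalence relation and has at most $\mu$
classes;
\item[(c)] $G_*$ is indecomposably homogeneous.
\end{enumerate}
\end{enumerate}
Moreover, the group $G_*$ in $(C)$ is unique up to isomorphism, and the
classes of $\cE_{G_*}$ are the orbits of its automorphism group on
$\cF_{G_*}$.
\end{theorem}

\begin{definition}\label{defs}
1) Embeddings $f_\ell:H\to G_\ell$ $(\ell=1,2)$ are \emph{compatible} if
$e_1f_1=e_2f_2$ for some embeddings $e_1,e_2$ of $G_1,G_2$ into a common
lf group.

\noindent
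2) $G\in\K_\mu$ is \emph{maximal over} $H\subseteq G$ if every extension of
$G$ in $\K_\mu$ embeds into $G$ over $H$.

\noindent
3) $\cF_G$ is the set of embeddings into $G$ of small indecomposable groups
whose universe is an ordinal. $\cE_G$ is the set of compatible pairs of
members of $\cF_G$ with the same domain.

\noindent
4) A \emph{filtration} of $G$ is an increasing sequence
$\langle M_n:n<\omega\rangle$ of small subgroups with union $G$. Every
$G\in\K_\mu$ has one.

\noindent
5) $G\in\K_\mu$ is \emph{indecomposably homogeneous} if it has a filtration
$\langle M_n:n<\omega\rangle$ such that, for all $(f_1,f_2)\in\cE_G$ and
$n<\omega$, some $(g_1,g_2)\in\cE_G$ satisfies $f_\ell\subseteq g_\ell$ and
$M_n\subseteq\Rang(g_\ell)$ for $\ell=1,2$.
\end{definition}

\begin{discussion}\label{reading}
1) In \cite[3.14(D)]{Sh1098}, homogeneity is worded with an arbitrary small
set $A\subseteq G$ in place of $M_n$. No $G\in\K_\mu$ satisfies that: if
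$x_n\in G\setminus M_n$, then by \ref{obs}(1) no member of $\cF_G$ has all
the $x_n$ in its range. We use the correction made in \cite{Sh1175}.

\noindent
2) In both papers clause $(C)$(a) mentions only $\K_{<\mu}$, although the
group constructed is universal in $\K_\mu$. We include this universality
in $(C)$. That strengthens $(A)\Rightarrow(C)$, and makes
$(C)\Rightarrow(A)$ trivial, as it is declared to be in \cite{Sh1098}. We
do not prove that $(A)$, or uniqueness, follows from (b), (c) and
universality for $\K_{<\mu}$ alone. There is no argument for this in
\cite{Sh1098}, and we know of none.

\noindent
3) In the definition of an amalgamation pair, \cite[1.6(4)]{Sh1098}, we
take the amalgamation to be over the smaller group, which would otherwise
play no role.
\end{discussion}

\begin{observation}\label{obs}
1) Let $G\in\K_\mu$ and let $H$ be small and indecomposable. Given a
filtration of $G$, every embedding of $H$ into $G$ has its range inside one
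term. Hence there are at most $\mu$ such embeddings, and $|\cF_G|\le\mu$.

\noindent
2) If $G$ is maximal over $H$, $H'\subseteq H$ and
$G\subseteq G'\in\K_\mu$, then $G'$ is maximal over $H'$.

\noindent
3) If $f_\ell:H\to G_\ell\in\K_\mu$ $(\ell=1,2)$ are compatible and $G_2$
is maximal over $f_2(H)$, then $ef_1=f_2$ for some embedding
$e:G_1\to G_2$.
\end{observation}

\begin{PROOF}{\ref{obs}}
1) Intersect the range with the terms $M_n$ of the filtration and use
indecomposability. As $\mu$ is strong limit, $|M_n|^{|H|}<\mu$, and there
are only $\mu$ groups whose universe is an ordinal $<\mu$.

\noindent
2) Every extension of $G'$ in $\K_\mu$ embeds over $H$ into
$G\subseteq G'$.

\noindent
3) Let $e_\ell:G_\ell\to M$ witness compatibility. We may assume that their
ranges generate $M$, so $M\in\K_\mu$, and that $e_2$ is an inclusion.
Follow $e_1$ by an embedding of $M$ into $G_2$ over $f_2(H)$.
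\end{PROOF}

\begin{claim}\label{key}
Let $U\in\K_\mu$ be universal, and let $H$ be a small indecomposable
subgroup of $G\in\K_\mu$. Then there is an embedding $e:G\to U$ such that
$U$ is maximal over $e(H)$.
\end{claim}

\begin{PROOF}{\ref{key}}
By \ref{obs}(1) we can list the embeddings of $H$ into $U$ as
$\langle f_\alpha:\alpha<\mu\rangle$, allowing repetitions. Choose an
increasing continuous sequence $\langle N_\alpha:\alpha\le\mu\rangle$ in
$\K_\mu$, with $N_0=G$, as follows. If $N_\alpha$ has an extension
$N\in\K_\mu$ such that no embedding of $N$ into $U$ extends $f_\alpha$, let
$N_{\alpha+1}$ be such an $N$. Otherwise let $N_{\alpha+1}=N_\alpha$.

Let $e$ embed $N_\mu$ into $U$, and let $e\rest H=f_\alpha$. Since
$e\rest N_{\alpha+1}$ extends $f_\alpha$, the second alternative held at
stage $\alpha$. Identify $N_\mu$ with its image, so that $f_\alpha$ is the
inclusion. Every extension of $U$ in $\K_\mu$ is then an extension of
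$N_\alpha$, and therefore embeds into $U$ over $H$. So $e\rest G$ is as
required.
\end{PROOF}

\begin{definition}
Call $G\in\K_\mu$ \emph{special} if it has a filtration by indecomposable
groups, over each of which it is maximal. By \ref{obs}(1),(2) it is then
maximal over all its small indecomposable subgroups.
\end{definition}

\begin{claim}\label{bf}
Let $G_1,G_2$ be special, let $H$ be small and indecomposable, and let
$f_\ell:H\to G_\ell$ be compatible. Then $\pi f_1=f_2$ for some isomorphism
$\pi$ from $G_1$ onto $G_2$.
\end{claim}

\begin{PROOF}{\ref{bf}}
Let $\langle H^\ell_n:n<\omega\rangle$ witness that $G_\ell$ is special.
Let $\cI$ be the set of embeddings $p$ of a small indecomposable subgroup
of $G_1$ into $G_2$ which are compatible with the inclusion
$\Dom(p)\to G_1$. Thus $f_2f_1^{-1}\in\cI$.

If $p\in\cI$, then $G_2$ is maximal over $\Rang(p)$, so by \ref{obs}(3)
$p$ extends to an embedding $e:G_1\to G_2$. For all large $n$, the map
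$e\rest H^1_n$ extends $p$. It belongs to $\cI$, as witnessed by $e$ and
$\id_{G_2}$. The same argument applied to $p^{-1}$ extends $p$ to a member
of $\cI$ with range $H^2_n$, for all large $n$. Alternate these two steps,
starting from $f_2f_1^{-1}$ and with $n$ tending to infinity, and let
$\pi$ be the union.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{main}]{\ref{main}}
The implications $(B)^+\Rightarrow(B)$ and $(C)\Rightarrow(A)$ are
immediate.
\medskip

\noindent
\underline{$(B)\Rightarrow(A)$}:

Apply $(B)$ to any one $H$, say $\Alt(5)^\omega$. For every $G\in\K_\mu$,
the group $G\times H$ embeds into some $G_\alpha$. So the restricted direct
product of the $G_\alpha$ is a universal member of $\K_\mu$.
\medskip

\noindent
\underline{$(A)\Rightarrow(B)^+$}:

Let $U$ be universal. For each embedding $f:H\to U$ such that $U$ is
maximal over $f(H)$, let $U_f\supseteq H$ be a copy of $U$ in which $f$
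becomes the inclusion. There are at most $\mu$ of these by \ref{obs}(1). By
\ref{key}, each extension of $H$ in $\K_\mu$ embeds over $H$ into one of
them. Call two of them equivalent if each embeds into the other over $H$,
and let the $G_\alpha$ be representatives of the classes. Clauses (a), (b)
and (d) hold by construction, and (c) holds by \ref{obs}(3).
\medskip

\noindent
\underline{$(A)\Rightarrow(C)$}:

We choose increasing sequences of groups $G_n\in\K_\mu$ and of small
indecomposable subgroups $H_n\subseteq G_n$. Once $G_n$ is chosen, we fix a
filtration $\langle G_{n,k}:k<\omega\rangle$ of it. Let $G_0$ be universal
and $H_0$ trivial. At step $n$, apply \ref{dense} to the small subgroup of
$G_n$ generated by
\[
H_n\cup G_{0,n}\cup\dots\cup G_{n,n}.
\]
As $\mu$ is strong limit, this gives a small indecomposable $H_{n+1}$
including that subgroup, inside an extension $G_n^+\in\K_\mu$ of $G_n$. By
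\ref{key} and renaming, $G_n^+$ has an extension $G_{n+1}\in\K_\mu$ which
is maximal over $H_{n+1}$.

Let $G_*=\bigcup_nG_n=\bigcup_nH_n$. It is special by \ref{obs}(2). It
includes $G_0$, so (a) holds. For $f_1,f_2\in\cF_{G_*}$ we have
\begin{enumerate}
\item[$(*)$] $(f_1,f_2)\in\cE_{G_*}$ iff $\pi f_1=f_2$ for some
automorphism $\pi$ of $G_*$.
\end{enumerate}
[Why? One direction is \ref{bf}. For the other, $\pi$ and $\id_{G_*}$
witness compatibility.]

As $|\cF_{G_*}|\le\mu$, clause (b) follows. For (c) we use the filtration
$\langle H_n:n<\omega\rangle$. Given $n$ and $(f_1,f_2)\in\cE_{G_*}$, take
$\pi$ as in $(*)$. By \ref{obs}(1), some $H_m$ includes $\Rang(f_1)$, $H_n$
and $\pi^{-1}(H_n)$. Extend $f_1$ to some $g_1\in\cF_{G_*}$ with range
$H_m$, by enumerating the remaining elements of $H_m$. Then
$(g_1,\pi g_1)$ is as required.
\medskip

\noindent
\underline{Uniqueness}:

Let $G$ be any group as in $(C)$. We show that it is special. Starting from
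any $(f_1,f_2)\in\cE_G$, apply \ref{defs}(5) successively for
$n=0,1,\dots$. We get increasing pairs $(g^n_1,g^n_2)\in\cE_G$, whose
unions $g_1,g_2$ are isomorphisms from one group onto $G$. So the
automorphism $g_2g_1^{-1}$ carries $f_1$ to $f_2$. Also, the ranges of the
$g^n_1$ form a filtration of $G$ by indecomposable groups; for this we may
start with the trivial group.

Now let $f\in\cF_G$. By \ref{key} with $U=G$, there is an embedding
$e:G\to G$ such that $G$ is maximal over $\Rang(ef)$. The maps $e$ and
$\id_G$ witness $(f,ef)\in\cE_G$, so an automorphism carries $f$ to $ef$.
Hence $G$ is maximal over $\Rang(f)$ as well. Thus $G$ is special.

The embeddings of the trivial group into $G$ and into $G_*$ are compatible,
via $G\times G_*$. So $G\cong G_*$ by \ref{bf}, and the assertion on orbits
is $(*)$.
\end{PROOF}

\end{document}
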